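# Unit Shapes Fill the Boundary: Log Unit Lattices with a Reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unit shapes of $D_4$-quartic fields of signature $(2,1)$, and of non-CM totally imaginary sextic fields with a cubic subfield, are known to lie on the boundary of the space of rank 2 shapes. We prove that for each of the Galois groups $D_4$, $D_6$ and $S_4\times C_2$ they are dense in the entire boundary. In particular, each family contains infinitely many non-similar well-rounded lattices, which answers a question of Cruz, Holmes, Jalalvand, Nunez Lon-Wo, Scheidler and Tran. In every rank $m\ge 2$, we show that the unit shapes of quadratic extensions of relative unit rank one are dense among all lattices with a reflection. We also determine the optimal exponent in the bound for the number of well-rounded rank 2 unit lattices over a fixed subfield. All results are unconditional and concern full rings of integers.

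*Keywords:* log unit lattice, unit shape, well-rounded lattice, fundamental units, $D_6$ sextic field.

## 1. Introduction

By Dirichlet's theorem, the logarithms of the units of a number field $F$ form a lattice $\Lambda_F$. Its similarity class, the *unit shape* of $F$, is a point of the space $\mathcal S_m$ of shapes of rank $m$ lattices. A basic problem is to describe the closure of the set of unit shapes in a family of fixed signature and Galois group.

The problem has two halves. The first is to find the constraints. Automorphisms of $F$ act on $\Lambda_F$ by isometries, so they confine the shape to a special locus. The second half is to show that the shapes fill this locus. It calls for many fields whose entire unit group is known. Classical parametric families tend to give isolated limit points or bounded pieces of the locus, because all their fundamental units have comparable size.

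We carry out the second half for lattices with a reflection. In rank 2 these form the boundary $\partial\mathcal S_2$ of the fundamental domain $\{z\in\mathbb C:\operatorname{Im} z>0,\ |z|\ge1,\ 0\le \operatorname{Re} z\le 1/2\}$. The boundary consists of two vertical rays and the arc of well-rounded shapes.

### 1.1 Our main results

**1.1.1 Density in the boundary.** Let $\Omega(G,r,s)$ be the set of unit shapes of fields of signature $(r,s)$ whose Galois closure has group $G$. Theorems 4.3 and 5.5 give
$$
\overline{\Omega(D_4,2,1)}\;=\;\overline{\Omega_{\text{non-CM}}(D_6,0,3)}\;=\;\overline{\Omega_{\text{non-CM}}(S_4\times C_2,0,3)}\;=\;\partial\mathcal S_2 .
$$
Two more families are placed on the boundary in [C+, Theorem 4.5(2)]. The non-CM family for $A_4\times C_2$ is empty, since a cyclic cubic field is totally real. The sextic family for $S_4$ is not settled here; see Section 6.

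The $D_6$ case is the most delicate. The field must have the form $K(\sqrt\delta)$ with $K$ cubic and $\delta$ *rational*, so a relative unit cannot be chosen freely. We obtain one from any element $\gamma\in O_K$ whose norm divides a certain quadratic expression in its conjugates. We then construct cubic fields containing such elements, with logarithmic size close to any prescribed multiple of the regulator.

**1.1.2 Arbitrary unit rank.** Call a quadratic extension $F/K$ *almost CM* if the unit rank of $F$ exceeds that of $K$ by one. All the fields above are of this kind. Theorem 4.3 shows that, for every $m\ge2$ and each of the two possible signatures, a rank $m$ shape lies in the closure of the unit shapes of almost CM fields if and only if it has a reflection.

**1.1.3 Well-rounded unit lattices.** The authors of [C+] ask for an infinite family of well-rounded log unit lattices. Our results give non-hexagonal ones, dense in the lower arc, for all three groups. They also ask for a bound on the number of such fields over a fixed real quadratic or complex cubic field $K$. Corollary 4.4 gives the bound $O(e^{3R_K/2})$, where $R_K$ is the regulator, and shows that $3/2$ cannot be lowered.

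### 1.2 Previous work on log unit lattices

In rank 2, Zapata Ceballos *et al.* [Z+] proved that $\Omega(D_4,2,1)\subset\partial\mathcal S_2$. They found three limit points and observed that their data appear dense in the boundary. Cruz *et al.* [C+] proved the containment for the sextic families, and showed that the hexagonal shape is a limit point in the $D_6$ case. We know of no earlier result giving an interval in any of these closures.

Constraints for other Galois groups appear in [HHV] and [CO]. Shapes of unit groups of totally real orders were studied by David and Shapira [DS] and by Corso and Rodriguez Hertz [CR]. Dang, Gargava and Li [DGL1, DGL2] proved that they are dense when non-maximal orders are allowed.

Our construction borrows two ideas. Fields with large explicit units built from high powers of an integer go back to Shanks and Yamamoto [Ya]; cubic examples are due to Levesque and Rhin and to Adam [Ad]. The polynomials of Section 3 combine this device with those of Ankeny, Brauer and Chowla [ABC]. The choice of exponents in Proposition 3.4 is the lifting construction of Sloane, Vaishampayan and Costa [SVC].

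## 2. Preliminaries

### 2.1 Notation

| Symbol | Meaning |
|---|---|
| $O_K,\ \Delta_K,\ R_K$ | Ring of integers, discriminant and regulator of $K$ |
| $\lvert z\rvert_j,\ d_j$ | Usual absolute value and local degree at the $j$-th infinite place |
| $\operatorname{Log}_K z$ | The vector $(d_j\log\lvert z\rvert_j)_j$ |
| $\mathbb H^m$ | Trace-zero hyperplane in $\mathbb R^{m+1}$ |
| $\Lambda_K$ | The lattice $\operatorname{Log}_K(O_K^\times)$ |
| $z^k$ | The product $\prod_i z_i^{k_i}$, for tuples $z$ and $k$ |

Lattices converge if suitable bases converge to a basis of the limit. "Almost all $t$" means all positive integers outside a set of density zero.

### 2.2 Lattices with a reflection

Fix $m\ge2$. Let $\mathcal R_m\subset\mathcal S_m$ be the set of shapes of lattices preserved by a reflection in a hyperplane. It is closed, because the set of reflections is compact. A plane lattice has a reflection exactly when it is rectangular or rhombic, so $\mathcal R_2=\partial\mathcal S_2$.

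Define $\iota:\mathbb H^{m-1}\to\mathbb H^m$ and $\mathbf n\in\mathbb H^m$ by
$$\iota(z_1,\dots,z_m)=(2z_1,\dots,2z_{m-1},z_m,z_m),\qquad \mathbf n=(0,\dots,0,1,-1).$$
For a full lattice $M\subset\mathbb H^{m-1}$, a vector $v\in M$ and a number $y>0$, put
$$L(M,v,y)=\iota(M)\oplus\mathbb Z\left(\tfrac12\iota(v)+y\,\mathbf n\right).$$

**Lemma 2.1.** *The set $\mathcal R_m$ consists of the shapes of the lattices $L(M,v,y)$.*

*Proof.* Let $\sigma$ exchange the last two coordinates. It is the reflection of $\mathbb H^m$ in $\iota(\mathbb H^{m-1})$, and it preserves each $L(M,v,y)$.

Conversely, a lattice with a reflection is isometric to a $\sigma$-stable lattice $L\subset\mathbb H^m$. Its fixed sublattice contains $(1+\sigma)L$, so it equals $\iota(M)$ for a full lattice $M$. The quotient $L/\iota(M)$ is infinite cyclic. A suitable generator is represented by $z=\frac12(1+\sigma)z+y\mathbf n$ with $y>0$. ∎

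**Remark 2.2.** Let $m=2$, $v=(-R,R)$ with $R>0$, and $M=\mathbb Zv$. The lattice $L(M,0,y)$ is rectangular, and it is well-rounded only for $y=\sqrt3R$. The lattice $L(M,v,y)$ is rhombic, with diagonals $\sqrt6R$ and $2\sqrt2y$. It is well-rounded exactly when $R/2\le y\le 3R/2$, and hexagonal exactly at the two endpoints.

### 2.3 Almost CM extensions

Let $F/K$ be almost CM, with non-trivial automorphism $z\mapsto z'$, and let $F$ have unit rank $m\ge 2$. Then $K$ has $m$ infinite places, and exactly one of them splits in $F$. We list it last and write $d=d_m$. The other places are real and become complex. Thus $n=[K:\mathbb Q]=m+d-1$, and $F$ has signature $(2,m-1)$ if $d=1$ and $(0,m+1)$ if $d=2$.

Number the places of $F$ accordingly. For $z\in O_F^\times$ we have
$$\operatorname{Log}_F z=\tfrac12\,\iota(\operatorname{Log}_K zz')+\psi(z)\,\mathbf n,\qquad \psi(z)=\tfrac d2\log|z/z'|_m. \tag{2.1}$$
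The automorphism acts on $\Lambda_F$ as $\sigma$, so the unit shape of $F$ lies in $\mathcal R_m$.

### 2.4 Fundamental units under specialization

Let $\mathcal E$ be a finite extension of $\mathbb Q(T)$. We use Hilbert's irreducibility theorem in the following form [Se, Chapter 3]. For almost all $t$ there is a single place of $\mathcal E$ above $T=t$, and its residue field $E_t$ has degree $[\mathcal E:\mathbb Q(T)]$. For almost all $t$ the Galois group of the Galois closure is preserved, and any given irreducible polynomial over $\mathcal E$ stays irreducible over $E_t$. We write $z(t)\in E_t$ for the value of $z\in\mathcal E$.

**Lemma 2.3.** *Suppose that $\pm1$ are the only roots of unity in $\mathcal E$, and let $z_1,\dots,z_\rho\in\mathcal E^\times$ satisfy the following.*

1. *There is a basis $v_1,\dots,v_\rho$ of $\mathbb H^\rho$ such that, for almost all $t$, the field $E_t$ has unit rank $\rho$, the $z_i(t)$ are units, and $\operatorname{Log}z_i(t)=(\log t)\,v_i+O(1)$.*
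2. *If $\ell$ is prime and $\pm z^k$ is an $\ell$-th power in $\mathcal E$, then $k\in\ell\mathbb Z^\rho$.*

*Then the $z_i(t)$ are a system of fundamental units of $E_t$ for almost all $t$.*

*Proof.* Only finitely many roots of unity have degree at most $[\mathcal E:\mathbb Q(T)]$. By Hilbert's theorem we may therefore assume that $E_t$ contains only $\pm1$.

Let $I_t$ be the index in $\Lambda_{E_t}$ of the span of the $\operatorname{Log}z_i(t)$, and consider $t\in[X,2X]$. In bounded degree the non-zero vectors of log unit lattices have length $\gg1$. Hence $I_t\ll(\log X)^\rho$.

Fix $c>0$ so small that only $O(X^{1/2})$ polynomials occur as minimal polynomials of units $\omega$ with $\|\operatorname{Log}\omega\|\le c\log X$ in fields of this degree. Suppose that $E_t$ contains such a unit $\omega\ne\pm1$. Then
$$\omega^{I_t}=\pm z^k(t)\qquad\text{with}\qquad 0<\|k\|\ll(\log X)^\rho .$$
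By (1) the function $z^k$ is non-constant, and its polar divisor has degree $O(\|k\|)$. So once $k$, $I_t$ and the minimal polynomial of $\omega$ are given, there are $O(\|k\|)$ possible $t$. In total this case accounts for $X^{1/2}(\log X)^{O(1)}$ values of $t$.

For the other $t$, Minkowski's theorem shows that $\Lambda_{E_t}$ has covolume $\gg(\log X)^\rho$. Hence $I_t\le C$ for a constant $C$. If a prime $\ell\le C$ divides $I_t$, then $Z^\ell\mp z^k(t)$ has a root in $E_t$ for some non-zero $k\in\{0,\dots,\ell-1\}^\rho$. By (2), these finitely many binomials of prime degree are irreducible over $\mathcal E$. Hilbert's theorem now gives $I_t=1$ for almost all $t$. ∎

## 3. Base fields with large known units

This section supplies the subfields $K$ for both later constructions. We need to know their unit groups exactly, and we need the logarithms of the units to be much larger than $\log|\Delta_K|$.

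Fix $m\ge2$ and $d\in\{1,2\}$, and put $n=m+d-1$. Choose integers
$$0<e_1<\dots<e_m,\qquad e_m>2(e_1+\dots+e_{m-1}), \tag{3.1}$$
and write $E=\sum e_i$ and $e^\perp=\{k\in\mathbb Z^m:k\cdot e=0\}$. Let
$$g_i=X-T^{e_i},\qquad\text{except that}\quad g_m=X^2-2X+T^{e_m}\ \text{ if } d=2.$$
Put $\kappa=1$ if $(m,d)=(2,2)$ and $\kappa=-1$ otherwise, and define
$$f(T,X)=g_1g_2\cdots g_m+\kappa X .$$

Then $f(1,Y+1)$ is either $Y^3+Y+1$, which has Galois group $S_3$, or $Y^n-Y-1$, which has Galois group $S_n$ by [Os]. So $f$ has Galois group $S_n$ over $\mathbb Q(T)$. Let $\mathcal K=\mathbb Q(T,x)$ for a root $x$ of $f$, and put
$$h_i=g_i(x)/g_i(0)\in\mathcal K .$$
Since $m\ge2$, we can write
$$f=\pm T^E+X\phi(T,X),\qquad \phi\in\mathbb Z[T,X],\quad \phi(0,0)=\kappa. \tag{3.2}$$

**Lemma 3.1.** *Let $t\ge2$ be an integer, let $x$ be a root of $f(t,X)$, and let $\operatorname{val}$ be a non-archimedean valuation of $\overline{\mathbb Q}$. If $\operatorname{val}x=0$, then $\operatorname{val}g_i(x)=0$ for all $i$. Otherwise $\operatorname{val}g_i(x)=e_i\operatorname{val}t$ for all $i$. In particular, $h^k(t)$ is a unit for every $k\in e^\perp$.*

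*Proof.* The $g_i(x)$ are algebraic integers with product $\pm x$, which gives the first claim. If $\operatorname{val}x>0$, then (3.2) shows first that $\operatorname{val}t>0$ and then that $\operatorname{val}x=E\operatorname{val}t$. This exceeds $e_i\operatorname{val}t$, which gives the second claim. In both cases $\operatorname{val}h^k(t)$ is a multiple of $k\cdot e$. ∎

**Lemma 3.2.** *The only roots of unity in $\mathcal K$ are $\pm1$. If $\ell$ is prime, $k\in\mathbb Z^m$, and $\pm h^k$ is an $\ell$-th power in $\mathcal K$, then $k\in\ell\mathbb Z^m$.*

*Proof.* By (3.2) and Hensel's lemma, $\mathcal K$ embeds in $\mathbb Q((T))$ with $x=\pm T^E+\cdots\in\mathbb Z[[T]]$. This proves the first claim. Moreover $f_X(x)$ is a unit of $\mathbb Z[[T]]$, and
$$h_i=1\pm(\deg g_i)\,T^{E-e_i}+\cdots .$$

Suppose that $\omega^\ell=\pm h^k$ with $k\notin\ell\mathbb Z^m$. We may assume $0\le k_i<\ell$. Then $\omega$ is integral over $\mathbb Z[T^{\pm1}]$, so $f_X(x)\,\omega\in\mathbb Z[T^{\pm1},x]$. Thus the series $\omega$ has integer coefficients.

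After a change of sign, $\omega$ has constant term $1$ and $\omega^\ell=h^k$. Let $j$ be the largest index with $k_j\ne0$. Then
$$\omega=1+cT^{E-e_j}+\cdots,\qquad \ell c=\pm k_j\deg g_j .$$
As $c$ is an integer, this forces $\ell=d=2$, $j=m$ and $c=\pm1$. In that case $\omega^2\equiv1+T^{2(E-e_m)}+\cdots\pmod2$. But every $h_i$ is $1$ modulo $(2,T^{e_m})$, and $2(E-e_m)<e_m$ by (3.1). This is a contradiction. ∎

For $k\in e^\perp$, let $\Phi(k)\in\mathbb H^{m-1}$ be the vector whose first $m-1$ coordinates are
$$\Phi_j(k)=k_j(e_j-E)+\sum_{i<j}(k_i-k_j)(e_j-e_i). \tag{3.3}$$

**Proposition 3.3.** *For almost all $t$, the field $K_t$ has Galois group $S_n$ and $m$ infinite places, of local degrees $1,\dots,1,d$. Its unit group is $\{\pm h^k(t):k\in e^\perp\}$, and*
$$\operatorname{Log}h^k(t)=(\log t)\,\Phi(k)+O_k(1).$$
*The element $h_m(t)$ is positive at the first $m-1$ places.*

*Proof.* Let $t\to\infty$. If $g_j$ is linear, then $f(t,t^{e_j}Z)$, divided by a suitable power of $t$, tends to $\pm Z^{j-1}(Z-1)$. So $f(t,X)$ has a real root $x_j\sim t^{e_j}$. If $d=2$, the same procedure applied to $f(t,t^{e_m/2}Z)$ gives $Z^{m-1}(Z^2+1)$. So there is a pair of roots $\sim\pm \sqrt{-1}\,t^{e_m/2}$. These are all the roots.

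Fix $j<m$. At $x_j$ we have $h_i\to1$ for $i>j$, and $|h_i|\sim t^{e_j-e_i}$ for $i<j$. Also $|h_1\cdots h_m|=|x_j|\,t^{-E}\sim t^{e_j-E}$. This gives the sign of $h_m$ and the first $m-1$ coordinates of $\operatorname{Log}h^k(t)$. The last coordinate follows because $h^k(t)$ is a unit.

The system (3.3) is triangular in $k_1,\dots,k_{m-1}$ with negative diagonal entries, so $\Phi$ is injective on $e^\perp$. Since $e^\perp\cap\ell\mathbb Z^m=\ell e^\perp$, Lemmas 3.1 and 3.2 let us apply Lemma 2.3 to the elements $h^k$, with $k$ running over a basis of $e^\perp$. ∎

Fix a prime $p\ge5$ modulo which $f(1,X)$ splits into distinct linear factors. It depends only on $m$ and $d$, and it splits completely in $K_t$ whenever $t\equiv1\pmod p$.

**Proposition 3.4.** *Let $M\subset\mathbb H^{m-1}$ be a full lattice and let $v\in M$. There are fields $K^{(q)}$ as in Proposition 3.3 in which $p$ splits completely, units $u_q\in K^{(q)}$ positive at the first $m-1$ places, and numbers $c_q\to\infty$, such that*
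$$c_q^{-1}\Lambda_{K^{(q)}}\to M,\qquad c_q^{-1}\operatorname{Log}u_q\to v,\qquad c_q^{-1}\log|\Delta_{K^{(q)}}|\to0 .$$

*Proof.* The set of pairs $(M,v)$ with this property is closed and invariant under scaling. The property depends only on $v$ modulo $2M$, since we may multiply $u_q$ by squares. The case $v=0$ follows from any other by taking $u_q=1$. So we may assume that $v$ belongs to a basis of $M$.

Identify $\mathbb H^{m-1}$ with $\mathbb R^{m-1}$ by dropping the last coordinate. By scaling that basis and rounding, we reduce to the case where $M\subset\mathbb Z^{m-1}$ and the last coordinate of $v$ is odd.

Choose a triangular basis $b_i=(b_{i1},\dots,b_{ii},0,\dots,0)$ of $M$ with $b_{ii}>0$. The coefficient of $b_{m-1}$ in $v$ is odd. After adding to $b_{m-1}$ a combination of the other $b_i$, we have $v\equiv b_{m-1}\pmod{2M}$. So we may take $v=b_{m-1}$.

Let $N$ be a large even integer, and let $\mathbf 1_1,\dots,\mathbf 1_m$ be the standard basis of $\mathbb Z^m$. For $1\le i<m$ put
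$$e_1=1,\qquad e_{i+1}=N\sum_{j\le i}b_{ij}e_j,\qquad k^{(i)}=\mathbf 1_{i+1}-N(b_i,0).$$
As $N\to\infty$ we have $e_{i+1}\sim Nb_{ii}e_i$, so (3.1) holds and $e_{m-1}\ll E/N$. The $k^{(i)}$ lie in $e^\perp$, and together with $\mathbf 1_1$ they form a basis of $\mathbb Z^m$. Hence they are a basis of $e^\perp$. By (3.3),
$$\Phi(k^{(i)})=NE\,\bigl(b_i+O(1/N)\bigr).$$

For each $N$ choose a large $t\equiv1\pmod p$ for which Proposition 3.3 holds. Take the field $K_t$, the number $c=NE\log t$ and the unit $u=h^{k^{(m-1)}}(t)$. The unit $u$ is $h_m(t)$ times a square, so it has the required signs. The roots of $f(t,X)$ are $O(t^E)$, so $\log|\Delta_{K_t}|\le n^2E\log t=n^2c/N$ for large $t$. Letting $N\to\infty$ finishes the proof. ∎

## 4. Shapes of generic almost CM fields

Let $K$ have $m\ge2$ infinite places, of local degrees $1,\dots,1,d$. We show that one can adjoin a fundamental unit of any prescribed size beyond a multiple of $\log|\Delta_K|$. All extensions $F/K$ in Lemma 4.1 and Proposition 4.2 are split at the last place. Constants depend only on $n=[K:\mathbb Q]$.

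For a unit $u\in K$ and $y\ge0$, let $A_{u,y}$ be the linear map of $K\otimes\mathbb R$ that divides the $j$-th coordinate by $|u|_j^{1/2}$, and divides the last coordinate further by $e^{y/d}$. The lattice $A_{u,y}O_K$ has covolume $\asymp e^{-y}|\Delta_K|^{1/2}$. Non-zero integers have norm at least $1$ in absolute value. Together with Minkowski's second theorem, this shows that $A_{u,y}O_K$ has
$$\text{minimum}\ \ge e^{-y/n},\qquad \text{covering radius}\ \ll e^{-y/n}|\Delta_K|^{1/2}. \tag{4.1}$$

**Lemma 4.1.** *For $y\ge0$, there are $O(e^y)$ almost CM extensions $F/K$ containing a unit $\zeta\notin K$ with $|\psi(\zeta)|\le y$.*

*Proof.* After multiplying $\zeta$ by a unit of $K$, we may assume that $u=\zeta\zeta'$ is one of $2^m$ fixed representatives of $O_K^\times/O_K^{\times2}$. The field $F$ is determined by $u$ and $\lambda=\zeta+\zeta'$. By (2.1), every coordinate of $A_{u,y}\lambda$ has absolute value at most $2$. By (4.1) there are $O(e^y)$ such $\lambda$. ∎

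**Proposition 4.2.** *Suppose that $K$ has Galois group $S_n$, that a prime $p\ge5$ splits completely in $K$, and that the unit $u\in K$ is positive at the first $m-1$ places. Put $B=(p^2|\Delta_K|)^{n/2}$, and let $y\ge3\log B+C$ for a sufficiently large constant $C$. Then there are $\gg e^y/B$ almost CM extensions $F/K$ with Galois group $C_2\wr S_n$ over $\mathbb Q$ and*
$$\Lambda_F=L(\Lambda_K,\operatorname{Log}_Ku,\,y_F),\qquad y_F=y+O(1).$$

*Proof.* Choose $\lambda_0\in O_K$ such that $X^2-\lambda_0X+u$ is irreducible modulo one prime above $p$ and has two distinct roots modulo each of the others. This is possible: the map $z\mapsto z+u/z$ on $\mathbb F_p^\times$ omits some value in $\mathbb F_p$, and some $z\in\mathbb F_p^\times$ has $z^2\ne u$.

Consider the $\lambda\equiv\lambda_0\pmod p$ with
$$|A_{u,y}\lambda|_j<2\quad(j<m),\qquad 3<|A_{u,y}\lambda|_m<4 .$$
By (4.1), the lattice $pA_{u,y}O_K$ has covering radius $\ll(B/e^y)^{1/n}$, which is small. So there are $\gg e^y/B$ such $\lambda$.

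For each of them let $F=K(\xi)$, where $\xi^2-\lambda\xi+u=0$. The first $m-1$ places become complex and the last one splits, so $F/K$ is almost CM. Its Galois group over $\mathbb Q$ is a subgroup of $C_2\wr S_n$ that maps onto $S_n$. The Frobenius at $p$ is non-trivial in exactly one factor of $C_2^n$, and its conjugates generate $C_2^n$. So the group is all of $C_2\wr S_n$.

Taking $\xi$ to be the larger root at the $m$-th place, we have $\psi(\xi)=y+O(1)$. Two such units in the same field have a quotient with bounded logarithm, by (2.1). Hence each field arises from $O(1)$ values of $\lambda$, and we have $\gg e^y/B$ fields.

Discard those containing a unit $\zeta\notin K$ with $|\psi(\zeta)|\le2y/3$. By Lemma 4.1 there are $O(e^{2y/3})$ of them, which is less than half of the total when $C$ is large. In each remaining field, the kernel of $\psi$ on $O_F^\times$ is $O_K^\times$, and its image misses the interval $(0,2y/3]$. Since $0<\psi(\xi)<4y/3$, the image is generated by $\psi(\xi)$. Thus $O_F^\times=O_K^\times\times\langle\xi\rangle$, and (2.1) gives the lattice. ∎

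Let $\Omega_{m,d}$ be the set of unit shapes of almost CM fields of unit rank $m$ and Galois group $C_2\wr S_{m+d-1}$ in which the split place has local degree $d$. Since $C_2\wr S_2\cong D_4$ and $C_2\wr S_3\cong S_4\times C_2$, we have
$$\Omega_{2,1}=\Omega(D_4,2,1),\qquad \Omega_{2,2}=\Omega_{\text{non-CM}}(S_4\times C_2,0,3).$$

**Theorem 4.3.** *For all $m\ge2$ and $d\in\{1,2\}$, the closure of $\Omega_{m,d}$ in $\mathcal S_m$ is $\mathcal R_m$. In particular, $\Omega(D_4,2,1)$ and $\Omega_{\text{non-CM}}(S_4\times C_2,0,3)$ both have closure $\partial\mathcal S_2$.*

*Proof.* The closure lies in $\mathcal R_m$ by Sections 2.2 and 2.3. Conversely, take a lattice $L(M,v,y)$, and choose $K^{(q)}$, $u_q$ and $c_q$ as in Proposition 3.4. Since $p$ is fixed and $\log|\Delta_{K^{(q)}}|=o(c_q)$, Proposition 4.2 applies for large $q$ with $c_qy$ in place of $y$. It gives fields $F^{(q)}$ with $c_q^{-1}\Lambda_{F^{(q)}}\to L(M,v,y)$. Lemma 2.1 completes the proof. ∎

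**Corollary 4.4.** *For a real quadratic or complex cubic field $K$, let $W(K)$ be the number of almost CM extensions of $K$ with well-rounded log unit lattice. Then $W(K)\ll e^{3R_K/2}$, with an absolute constant. In each of the two degrees there is a sequence of fields with $R_K\to\infty$ and $W(K)=e^{(3/2+o(1))R_K}$.*

*Proof.* Let $\Lambda_F=L(M,v,y)$ be well-rounded, with $M=\mathbb Z(-R,R)$. Since $M\supset\Lambda_K$, we have $R\le R_K$. Both $e^R$ and $e^y$ are algebraic, so $y\ne\sqrt3R$ by the Gelfond–Schneider theorem. Remark 2.2 now gives $y\le3R_K/2$, and Lemma 4.1 gives the upper bound.

For the lower bound, use Proposition 3.4 with $m=2$ and $v$ a generator of $M$. It provides fields with $\log|\Delta_K|=o(R_K)$ and a fundamental unit $u$ that is positive at the first place. Apply Proposition 4.2 with $y=3R_K/2-C'$ for a large constant $C'$. The resulting lattices are well-rounded by Remark 2.2. ∎

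## 5. Shapes of non-CM $D_6$ sextic fields

The counting argument of Section 4 does not produce extensions of the form $K(\sqrt\delta)$ with $\delta\in\mathbb Q$. We construct these explicitly instead.

### 5.1 Relative units from elements of a cubic field

Let $\gamma\neq0$ lie in a cubic extension of a field of characteristic zero. Write $\gamma_1=\gamma,\gamma_2,\gamma_3$ for its conjugates and $\mathrm N\gamma$ for its norm. The element
$$\delta=(\gamma_2-\gamma_3)^2+\gamma_1(\gamma_1-2\gamma_2-2\gamma_3)=\sum_i\gamma_i^2-2\sum_{i<j}\gamma_i\gamma_j \tag{5.1}$$
lies in the ground field. Put
$$\theta,\ \theta'=\tfrac12\left(\operatorname{Tr}\gamma-2\gamma\pm\sqrt\delta\right),\qquad \eta=\theta/\theta'.$$
The next identities are the law of cosines and Heron's formula for a triangle with squared sides $\gamma_i$.

**Lemma 5.1.** *We have $\theta\theta'=\mathrm N\gamma/\gamma$ and $\eta+\eta^{-1}=2+\gamma\delta/\mathrm N\gamma$.*

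*Proof.* The first identity says that $(\gamma_2+\gamma_3-\gamma_1)^2-\delta=4\gamma_2\gamma_3$. The second follows from $\eta+\eta^{-1}-2=(\theta-\theta')^2/\theta\theta'$. ∎

Over $\mathbb Q$, it follows that $\eta$ is a unit whenever $\gamma$ is integral and $\mathrm N\gamma$ divides $\delta$.

### 5.2 A family of sextic fields

Fix $\nu\in\{1,2\}$. The case $\nu=1$ will give rectangular lattices and $\nu=2$ rhombic ones. Choose positive integers $a,b,c,r$ with
$$a,b,r\ \text{odd},\qquad a\ge3,\qquad b>2a,\qquad ra-cb=\nu. \tag{5.2}$$
Then $\gcd(a,b)=1$ and $c\equiv\nu+1\pmod2$. We use Section 3 with $m=d=2$ and $(e_1,e_2)=(a,b)$, so that
$$f=(X-T^a)(X^2-2X+T^b)+X .$$
In the cubic field $\mathcal K$ put
$$\epsilon=h_1^bh_2^{-a},\qquad \gamma=T^\nu h_1^rh_2^{-c}=\frac{(T^a-x)^r}{(x^2-2x+T^b)^c}.$$
By Proposition 3.3, $\epsilon(t)$ is a fundamental unit of $K_t$ for almost all $t$, and
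$$\operatorname{Log}_{K_t}\epsilon(t)=(b^2\log t)\,v_0+O(1),\qquad v_0=(-1,1). \tag{5.3}$$

We have $\mathrm N(T^a-x)=T^a$, $\mathrm Nx=T^{a+b}$ and $(T^a-x)\,g_2(x)=x$. Therefore
$$\mathrm Nh_1=T^{-2a},\qquad \mathrm Nh_2=T^{-2b},\qquad \mathrm N\gamma=T^\nu. \tag{5.4}$$

Let $\delta\in\mathbb Q(T)$, $\theta$ and $\eta$ be attached to $\gamma$ as above, and let $\mathcal F=\mathcal K(\sqrt\delta)$. Lemma 5.1 gives $\theta\theta'=h_1^{-r}h_2^{c}$. Define
$$\xi=\eta\quad(\nu=1),\qquad\qquad \xi=\theta\,h_1^{(b+r)/2}h_2^{-(a+c)/2}\quad(\nu=2).$$
In both cases
$$\xi\xi'=\epsilon^{\nu-1},\qquad \xi/\xi'=\eta^{2/\nu}. \tag{5.5}$$

**Lemma 5.2.** *For almost all $t$, the numbers $\eta(t)$ and $\xi(t)$ are units.*

*Proof.* By (5.5) it suffices to treat $\eta$. Lemma 3.1 shows that $\gamma(t)$ is integral. By Lemma 5.1 it remains to prove that $t^\nu$ divides $\delta(t)$.

Work in the ring of a valuation of $\overline{\mathbb Q}$ with $\operatorname{val}t>0$. We have
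$$f(t,X)\equiv X(X-1)^2\pmod{t^a}.$$
So exactly one root has positive valuation. By Lemma 3.1, the corresponding conjugate $\gamma_1$ is divisible by $t^\nu$. The other two roots satisfy $(x-1)^2\equiv0\pmod{t^a}$, and hence $x\equiv1\pmod t$. Thus $\gamma_2\equiv\gamma_3\equiv(-1)^{r+c}\pmod t$. Both terms of the first expression in (5.1) are therefore divisible by $t^\nu$. ∎

**Lemma 5.3.** *The function $\delta$ has leading term $-4T^{rb}$. The field $\mathcal F$ has degree 6 over $\mathbb Q(T)$, and its only roots of unity are $\pm1$. If $\ell$ is prime and $\pm\epsilon^i\xi^j$ is an $\ell$-th power in $\mathcal F$, then $\ell$ divides $i$ and $j$.*

*Proof.* Put $T=-\tau^2$, and let $\sim$ denote equality of leading terms in $\mathbb Q((\tau^{-1}))$. Since $b$ is odd and $b>2a$, the polynomial $\tau^{-3b}f(-\tau^2,\tau^bZ)$ reduces to $Z(Z^2-1)$. So $f$ splits over $\mathbb Q((\tau^{-1}))$, and two of its roots satisfy $x_2\sim-x_3\sim\tau^b$.

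At these two roots $T^a-x\sim-x$, and hence $g_2(x)\sim-1$. As $r$ is odd, $\gamma_2\sim-\gamma_3\sim\pm\tau^{rb}$. The conjugate $\gamma_1=T^\nu/\gamma_2\gamma_3$ has lower order. Hence
$$\delta\sim4\tau^{2rb}=-4T^{rb}.$$
The degree $rb$ is odd, so $\delta$ is not a square in $\mathbb Q(T)$ and $\mathcal F$ has degree 6. On the other hand, $\delta$ is a square in $\mathbb Q((\tau^{-1}))$. So $x\mapsto x_2$ extends to an embedding of $\mathcal F$ into that field, which proves the claim about roots of unity. Under this embedding, Lemma 5.1 shows that one of $\eta^{\pm1}$ has leading term
$$\pm4\,\tau^{3rb-2\nu}. \tag{5.6}$$

Now let $\pm\epsilon^i\xi^j=\omega^\ell$ with $\omega\in\mathcal F$.

*Case 1: $\ell$ is odd.* By (5.5), $\eta^{2j/\nu}=(\omega/\omega')^\ell$. By (5.6), $4^{2j/\nu}$ is then an $\ell$-th power in $\mathbb Q$, so $\ell\mid j$. Taking norms to $\mathcal K$ shows that $\epsilon^{2i}$ is an $\ell$-th power there. Lemma 3.2 gives $\ell\mid i$.

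*Case 2: $\ell=2$.* We first claim that if $\pm h^k$ is a square in $\mathcal F$, then $k\in2\mathbb Z^2$. Indeed, either $\pm h^k$ or $\pm h^k\delta$ is then a square in $\mathcal K$. By (5.4), the norm of the latter has odd degree in $T$. So $\pm h^k$ is a square in $\mathcal K$, and Lemma 3.2 proves the claim.

If $\nu=1$, then $\xi=\theta^2h_1^rh_2^{-c}$. The claim gives $i(b,-a)+j(r,-c)\in2\mathbb Z^2$. Since $ra-cb=1$, both $i$ and $j$ are even.

If $\nu=2$, taking norms shows that $\epsilon^{2i+j}$ is a square in $\mathcal K$, so $j$ is even. Then $\pm\epsilon^i$ is a square in $\mathcal F$, and the claim shows that $i$ is even. ∎

**Proposition 5.4.** *For almost all $t$, the field $F_t=K_t\bigl(\sqrt{\delta(t)}\bigr)$ is a totally imaginary non-CM $D_6$-sextic field with fundamental units $\epsilon(t)$ and $\xi(t)$. As $t\to\infty$ through these values,*
$$\frac{\Lambda_{F_t}}{b^2\log t}\longrightarrow L\bigl(\mathbb Zv_0,\ (\nu-1)v_0,\ y_0\bigr),\qquad y_0=\frac{3r}{\nu b}-\frac2{b^2}.$$

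*Proof.* For large $t$ we have $\delta(t)<0$, and $K_t$ is a complex cubic field. So $F_t$ is totally imaginary, is not CM, and is almost CM over $K_t$.

At the complex place of $K_t$ we have $|x|\sim t^{b/2}$ and $g_2(x)=x/(t^a-x)\to-1$. Hence $|\gamma|\sim t^{rb/2}$, and Lemma 5.1 gives $|\eta+\eta^{-1}|\asymp t^{3rb/2-\nu}$. Order the two places above it so that $\eta$ is large at the first. Then (5.5) gives
$$\psi(\xi(t))=(3rb/\nu-2)\log t+O(1).$$
Together with (2.1), (5.3) and Lemma 5.2, this verifies hypothesis (1) of Lemma 2.3. The other hypotheses are Lemma 5.3. This proves the assertions about the units and the limit.

By Remark 2.2, the limit could be hexagonal only if $\nu=2$ and $3rb-4\in\{b^2,3b^2\}$. This is impossible, as $b\nmid4$. A totally imaginary Galois sextic field has hexagonal unit shape [C+, Theorem 4.5(1)], so $F_t$ is not Galois for large $t$. Its Galois closure therefore has group $S_3\times C_2\cong D_6$. ∎

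### 5.3 Density in the boundary

**Theorem 5.5.** *The closure of $\Omega_{\text{non-CM}}(D_6,0,3)$ in $\mathcal S_2$ is $\partial\mathcal S_2$.*

*Proof.* These fields are almost CM, so the closure lies in $\mathcal R_2=\partial\mathcal S_2$. By Lemma 2.1, every point of $\partial\mathcal S_2$ is the shape of $L(\mathbb Zv_0,(\nu-1)v_0,y)$ for some $\nu\in\{1,2\}$ and $y>0$. By Proposition 5.4, it suffices to show that for each $\nu$ the numbers $y_0$ are dense in $(0,\infty)$.

Let $a$ be an odd prime, and let $c>0$ be prime to $a$ with $c\equiv\nu+1\pmod2$. There are arbitrarily large odd $b$ with $cb\equiv-\nu\pmod a$. For these, $r=(cb+\nu)/a$ is odd, so (5.2) holds. As $b\to\infty$ we have $y_0\to3c/(\nu a)$. These limits are dense in $(0,\infty)$. ∎

**Remark 5.6.** For an explicit well-rounded family, take $\nu=2$ and $(a,b,c,r)=(3,7,1,3)$. Then
$$f=(X-t^3)(X^2-2X+t^7)+X,\qquad \gamma=\frac{(t^3-x)^3}{x^2-2x+t^7},\qquad y_0=\frac{59}{98}.$$
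By Remark 2.2, the lattice $\Lambda_{F_t}$ is well-rounded and not hexagonal for almost all $t$.

## 6. Conclusion and future research

For $D_4$, $D_6$ and $S_4\times C_2$ in rank 2, and for generic almost CM fields in every rank, the reflection is the only constraint on the closure of the unit shapes.

We have not determined the closure for non-CM sextic fields with group $S_4$, and there is a concrete obstacle. If a generator of such a field has trace $\lambda$ and norm $u$ over the cubic subfield $K$, then $\mathrm N_{K/\mathbb Q}(\lambda^2-4u)$ is $\Delta_K$ times a square. Since $\Delta_K<0$, this bounds $\lambda$ at the real place in terms of $u$. So for fixed $K$ and $u$ there is no non-constant polynomial family of such $\lambda$.

The fields constructed here are also sparse when ordered by discriminant. Our results therefore do not address the limiting distribution of unit shapes in that ordering, which remains open.
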